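# Exponentially convergent neural networks for high multiplicity scattering amplitudes at any loop order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neural networks can replace expensive loop amplitudes in Monte Carlo simulations. Their accuracy, however, is known only from tests, deteriorates near infrared singularities, and improves as a power of the training effort. We construct ensembles of networks for massless QCD corrections to $e^+e^-\to n$ jets whose error is bounded at every phase-space point, for any multiplicity and any number of loops. Let $\delta$ be the required accuracy of the k-factor, $y_{\rm cut}$ the infrared cut, and $\Lambda=\log(1/(\delta y_{\rm cut}))$. A shallow ensemble with generic features needs $O(\Lambda^{3n-7})$ amplitude evaluations. This exponent is optimal among methods that remain accurate under analytic changes of the target. A deep ensemble built from the graph polynomials has size $O(\Lambda^2)$ at every multiplicity and loop order, and the size of its training set is bounded independently of $\delta$ and $y_{\rm cut}$. The results are asymptotic theorems, and no numerical implementation is reported.

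## 1 Introduction

Differential predictions for colliders require a matrix element at millions of phase-space points. At high multiplicity, or beyond one loop, each evaluation is expensive. It is then attractive to compute the matrix element at fewer points and let a fitted function supply the rest.

Badger and Bullock [1] did this for $e^+e^-\to\,\leq5$ jets at tree level and one loop. They found that infrared singularities spoil the fit of a single network, and that an ensemble trained on Frixione–Kunszt–Signer (FKS) sectors [2] does better. With $10^5$ training points they obtained one-loop k-factors to a few percent, and reduced the cost of a $10^6$ point simulation about tenfold.

Maître and Truong improved the pointwise accuracy by building factorisation into the network [3, 4]. Recent work has added calibrated statistical uncertainties [5, 6] and complete NLO simulations [7]. Bahl et al. [8] found that the mean squared error falls as a power of the number of training points and of weights, with an exponent estimated as $\gtrsim4/(3n-4)$. Polynomial interpolation, compared with networks in [9], converges geometrically in the degree for analytic functions, but its rate degrades as a singularity approaches the domain. Closest to our approach is that of Xu [10], who builds features from the Schwinger-parameter integrand and fixes their coefficients from selected reference points. He reports exponential convergence away from thresholds. We know of no earlier loop-amplitude surrogate with a proven rate that is uniform in the infrared cut.

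In this paper we prove such a rate for the processes of [1], at all multiplicities and loop orders. We replace the FKS partition by finitely many cones in the logarithms of the invariants. On each cone the amplitude is a series of elementary functions, whose geometric rate of convergence does not degrade in any soft or collinear limit. Only the last layer of each network is trained, by solving a linear system. The main result is Theorem 5, and its consequence for k-factors is Corollary 7.

Several ingredients come from earlier work. The reduction to convergent integrals follows [11–13]. The division by dominant monomials is geometric sector decomposition [14]. We apply it to Feynman parameters and invariants together, as is done for asymptotic expansions [15] and for integrals of subanalytic functions [16]. Expanding sector integrands and integrating term by term is the idea behind TayInt [17]. Series in an auxiliary variable are familiar from differential-equation methods [18, 19]. Our recurrences use a counting argument of Lipshitz [20] and a device of Strassen [21]. The new results are the uniform rate and the bounds on network size and training set that follow from it.

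## 2 Computational setup

We consider $e^+e^-\to\gamma^*/Z\to n$ partons, with $n\geq3$, in massless QCD and at lowest order in the electroweak couplings. We work in the centre-of-mass frame with $s_{\rm com}=1$, and define

$$y_{ij}=(p_i+p_j)^2,\qquad t_{ij}=\log y_{ij},\qquad y_{\min}=\min_{i<j}y_{ij}.\tag{2.1}$$

The $n_y=n(n-1)/2$ invariants sum to one. Let $\Phi$ be the set of phase-space points $p$ with $y_{\min}>0$. For vectors, $|\cdot|$ is the maximum norm, so that $e^{|t|}=1/y_{\min}$ on $\Phi$. For the multi-indices $\alpha$ and $j$ it is the total degree.

Our target $f=\mathcal M^{(n,L)}$ is a fixed coefficient in the $\epsilon$ expansion of the $L$-loop virtual correction, summed over colours and helicities. It may be bare or renormalised at a fixed scale. The Born matrix element is $\mathcal M^{(n,0)}$, and the k-factor is $\mathcal M^{(n,L)}/\mathcal M^{(n,0)}$. Constants may depend on the process, on $L$ and on the order in $\epsilon$. They never depend on the phase-space point, the cut or the accuracy. Operations are counted in exact real arithmetic.

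In decay kinematics every term of the second Symanzik polynomial has the same sign. This leads to the following representation, proved in Appendix A.

**Lemma 1.** *The target is a finite sum $f=\sum_iP_i(p)J_i(t)$, where the $P_i$ are real polynomials in the momentum components. Each $J_i$ has the form*

$$J(t)=\int_{\mathbb R^r}du\;z^j\,e^{\nu\cdot u}\prod_aG_a^{-\lambda_a}(\log G_a)^{l_a},\qquad G_a=\sum_{\kappa\in A_a}c_{a\kappa}e^{\kappa\cdot z},\qquad z=(u,t).\tag{2.2}$$

*Here $r\geq0$, the sets $A_a$ are finite, $c_{a\kappa}>0$, and $\kappa,\nu,\lambda_a$ and $l_a\geq0$ are integral. For some $c_1,c_2>0$ and all real $z$,*

$$T(z):=\nu\cdot u-\sum_a\lambda_a\max_{\kappa\in A_a}\kappa\cdot z\;\leq\;-c_1|u|+c_2|t|.\tag{2.3}$$

*The list of integrals and a bound on $\deg P_i$ depend only on the graphs, the numerator ranks and the order in $\epsilon$.*

### 2.1 Phase-space partitioning

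Fix one integral (2.2), and for now treat the $t_{ij}$ as independent real variables. For each choice $\sigma$ of one exponent $\kappa_a\in A_a$ from every polynomial, define the cone

$$\mathcal C_\sigma=\{z:\ \kappa_a\cdot z\geq\kappa\cdot z\ \text{ for all }a\text{ and all }\kappa\in A_a\}.$$

These cones tile $z$-space up to a set of measure zero. On $\mathcal C_\sigma$ we write $G_a=e^{\kappa_a\cdot z}w_a$. Then $c_-\leq w_a\leq b$, where $c_-$ is the smallest of the coefficients $c_{a\kappa}$ and $b=\max_a\sum_\kappa c_{a\kappa}$. These bounds do not involve the kinematics.

We introduce a parameter $\tau$ through $W_a=b-\tau(b-w_a)$, and set

$$g_\sigma=z^je^{T(z)}\prod_aW_a^{-\lambda_a}(\kappa_a\cdot z+\log W_a)^{l_a},\qquad J(\tau,t)=\sum_\sigma\int_{\mathcal C_\sigma(t)}du\;g_\sigma=\sum_{k\geq0}a_k(t)\,\tau^k.\tag{2.4}$$

Here $\mathcal C_\sigma(t)$ is the slice of the cone at fixed $t$. Note that $T$ is linear on each cone, and that $J(1,t)=J(t)$ for almost every $t$.

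**Proposition 2.** *There are a finite set $H$ of rational hyperplanes through the origin of $t$-space, positive integers $q,B,K$, and constants $C>0$ and $\rho>1$, such that the following hold on the closure $S$ of each chamber of $H$.*

*(i) Almost everywhere, $a_k$ is a linear combination of functions $t^je^{\kappa\cdot t/q}$ with $\kappa\in\mathbb Z^{n_y}$, $|\kappa|\leq B(k+1)$ and $|j|\leq B$. We use this combination to define $a_k$ on all of $S$.*

*(ii) With $J_{[m]}=\sum_{k\leq m}a_k$, at every $t\in S$,*

$$|a_k|\leq C\rho^{-k}e^{K|t|},\qquad|J-J_{[m]}|\leq C\rho^{-m}e^{K|t|}.\tag{2.5}$$

*(iii) For $m\geq1$, $J_{[m]}$ can be computed with at most $Cm^2$ additions and multiplications from $t$ and a fixed number of exponentials of linear forms in $t$.*

*Proof.* Choose $\rho>1$ with $\rho(b-c_-)<b$. For complex $|\tau|\leq\rho$, each $W_a$ lies in the disc of radius $\rho(b-c_-)$ about $b$. On this disc $W_a^{\pm1}$ and $\log W_a$ are analytic and bounded. By (2.3), $|g_\sigma|$ is therefore at most a polynomial in $|z|$ times $e^{-c_1|u|+c_2|t|}$. Hence $J(\tau,t)$ is analytic in $\tau$ and bounded by $Ce^{K|t|}$ for any integer $K>c_2$. Cauchy's inequality gives (2.5) for almost every $t$.

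The coefficient of $\tau^k$ in $g_\sigma$ is $e^T$ times a polynomial of bounded degree in $z$ and of degree at most $k$ in the $w_a$. It is thus a combination of terms $z^je^{\beta\cdot z}$ with $\beta$ integral, $|\beta|=O(k+1)$ and $|j|$ bounded. Applying Lemma 9 of Appendix B $r$ times gives (i), with $H$ and $q$ independent of $k$.

The integral $J$ is continuous by dominated convergence, so (2.5) extends to every point of $S$. Statement (iii) is proved in Appendix C. ∎

We choose $H,q,B,K,\rho$ to be common to all the integrals of Lemma 1, with $K\geq B$ and $K\geq\deg P_i$. We also add the hyperplanes $t_{ij}=0$ and $t_{ij}=t_{kl}$ to $H$. The closed chambers in the region $t\leq0$ are our **sectors**. A point on a wall is assigned to any one adjacent sector. Each sector fixes the ordering of the invariants, and also the ordering of finitely many products of them. The number of sectors does not depend on the cut or the accuracy.

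As an example, take the one-loop function

$$J=\int_0^\infty\frac{dx}{(1+x)(y_1+y_2x)}=\frac{\log(y_2/y_1)}{y_2-y_1}.$$

In the sector $y_1\leq y_2$ the $x$ axis is divided at $y_1/y_2$ and at $1$, and $a_0=[2+\log(y_2/y_1)]/(4y_2)$. Since $b=2$ and $1\leq w_a\leq2$, we have $0\leq a_k\leq(k+1)2^{-k}a_0$. The relative error of $J_{[m]}$ is therefore at most $(m+3)2^{-m}$, however small $y_1/y_2$ is.

### 2.2 Neural network setup

We train one network in each sector. Its inputs are $p$ and $t$, its hidden layers are fixed, and its last layer is linear. The possible outputs thus form a finite-dimensional space $V$, spanned by the features in the last hidden layer.

#### 2.2.1 Data

Let $X\subset\Phi$ be the set on which predictions are needed. It may be all of $\Phi$, the cut region, or a sample of events from any generator. Sectors are treated separately, so suppose here that $X$ lies in one of them. We measure errors in the norm

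$$\|g\|=\sup_{p\in X}\;y_{\min}^{K+1}\,|g(p)|,\tag{2.6}$$

which will be finite on $V$.

Keep features $\phi_1,\dots,\phi_N$ that form a basis of $V$ on $X$, and put $\psi_i=y_{\min}^{K+1}\phi_i$. Start from any $N$ points $p^{(1)},\dots,p^{(N)}\in X$ with $\det\psi_i(p^{(j)})\neq0$. Whenever exchanging one of them for another point of $X$ more than doubles the modulus of the determinant, make the exchange. The determinant is bounded, so this process stops. This is the barycentric spanner construction of [22]. It does not call the amplitude, and for an event sample it is a finite algorithm.

The amplitude is evaluated only at the $N$ final points. The last layer is fixed by interpolating these values, which sets the training loss to zero.

#### 2.2.2 Architecture

We use two architectures, each labelled by an order $m\geq1$.

The **wide network** on the sector $S$ has the features

$$p^\alpha\,t^j\,e^{\kappa\cdot t/q},\qquad|\alpha|,|j|\leq K,\quad\kappa\in\mathbb Z^{n_y},\quad|\kappa|\leq m,\quad\kappa\cdot t/q\leq K|t|\ \text{ on }S.\tag{2.7}$$

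The last condition makes the norm (2.6) finite. This network knows nothing about the process beyond $H$, $q$ and $K$. Additional hyperplanes, a multiple of $q$, or a larger $K$ would also work.

The **deep network** has the features

$$p^\alpha J_{i,[m]}(t),\qquad|\alpha|\leq K,\tag{2.8}$$

computed as in Proposition 2(iii). They have finite norm by (2.5). The hidden weights are found from the graph polynomials by elementary integration and linear algebra. No master integral or boundary value needs to be known.

The size of a network is its number of additions, multiplications and exponentials. Section 3.2 converts both networks to hyperbolic tangent units.

### 2.3 Uncertainty analysis

There is no random initialisation and no dependence on an optimiser. The remaining errors come from the finite feature space and from the numerical precision of the data.

**Lemma 3.** *Suppose that the error of the training value at each $p^{(i)}$ is at most $\eta\,y_{\min}^{-K-1}$. Then the trained network $\hat f$ satisfies*

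$$\|\hat f-f\|\leq(1+2N)\inf_{v\in V}\|f-v\|+2N\eta.\tag{2.9}$$

*Proof.* Let $\ell_i$ be the combination of the $\psi_k$ with $\ell_i(p^{(j)})=\delta_{ij}$. By Cramer's rule, $\ell_i(p)$ is the factor by which the determinant changes when $p$ replaces $p^{(i)}$. Hence $|\ell_i|\leq2$ on $X$, and interpolation has norm at most $2N$. Interpolation reproduces every $v\in V$. So $\hat f-f$ is the sum of $v-f$, the interpolant of $f-v$, and the interpolant of the data errors. ∎

The list (2.7) contains $O(m^{n_y})$ features. On physical momenta far fewer are independent.

**Lemma 4.** *On $\Phi$, the features (2.7) span a space of dimension $O(m^{3n-7})$.*

*Proof.* Write $\kappa=q\kappa'+\kappa''$ with $0\leq\kappa''_{ij}<q$. The triple $(\alpha,j,\kappa'')$ takes boundedly many values, so it suffices to count the functions $y^{\kappa'}$. After multiplication by $\prod y_{ij}^m$ these are monomials of degree at most $D=2mn_y$. Using $\sum y_{ij}=1$, we make them homogeneous polynomials of degree $D$.

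The parton directions are distinct points $\zeta_i$ on the Riemann sphere. A Lorentz transformation sets $\zeta_1=0$, $\zeta_2=1$ and $\zeta_n=\infty$. Then, for suitable $e_i>0$,

$$y_{ij}=e_ie_j|\zeta_i-\zeta_j|^2\quad(i,j<n),\qquad y_{in}=e_ie_n.$$

Our polynomials are homogeneous of degree $2D$ in the $n$ variables $e_i$. They have degree at most $D$ in each of the $2(n-3)$ remaining variables $\zeta_i,\bar\zeta_i$. Their span has dimension at most $(2D+1)^{n-1}(D+1)^{2(n-3)}=O(m^{3n-7})$. ∎

## 3 Results

From here on $N$ is the total number of training points in all sectors.

**Theorem 5.** *Fix $n\geq3$, $L\geq0$, a partonic channel and an order in $\epsilon$. There are constants $C,\gamma>0$ such that, for every $X\subset\Phi$ and every $m\geq1$, both trained ensembles satisfy*

$$|\hat f(p)-f(p)|\leq\big(Ce^{-\gamma m}+2N\eta\big)\,y_{\min}(p)^{-K-1}\qquad\text{for all }p\in X,\tag{3.1}$$

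*with $\eta$ as in Lemma 3. Moreover:*

*(a) the wide ensemble has size at most $Cm^{3n-7}$, and $N\leq Cm^{3n-7}$;*

*(b) the deep ensemble has size at most $Cm^2$, and $N\leq C$.*

*Proof.* Work in one sector $S$, and let $f_{[m]}=\sum_iP_iJ_{i,[m]}$. The momenta are bounded and $e^{|t|}=1/y_{\min}$. So (2.5) gives $\|f\|\leq C$ and $\|f-f_{[m]}\|\leq C\rho^{-m}$.

For the deep network, $f_{[m]}$ lies in $V$, and the number of features does not depend on $m$. Lemma 3 gives (3.1), and Proposition 2(iii) gives the size.

For the wide network, we first show that every exponent $\kappa$ occurring in an $a_k$ obeys the last condition of (2.7). Take a generic $t$ in the interior of $S$. The numbers $\kappa\cdot t$ are then distinct, and none of the polynomial coefficients vanishes identically on the ray through $t$. Far along this ray, the term with the largest $\kappa\cdot t$ dominates. The first bound in (2.5) forces $\kappa\cdot t/q\leq K|t|$ for this term, and hence for all terms. Continuity extends the inequality to $S$.

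It follows that $f_{[m']}\in V$ whenever $B(m'+1)\leq m$. Thus $\inf_{v\in V}\|f-v\|\leq C\rho^{-m/B}$, where we take $v=0$ if $m<B$. Lemma 4 gives $N=O(m^{3n-7})$, and each retained feature costs a bounded number of operations. The factor $1+2N$ in (2.9) is absorbed by choosing $\gamma<(\log\rho)/B$.

The number of sectors is fixed, so summing over them changes only $C$. ∎

No cut enters the training. With $X=\Phi$, one trained ensemble obeys (3.1) on the whole of phase space.

### 3.1 Approximations at LO

To obtain relative errors we need a lower bound on the Born matrix element. We give it for the channel of [1], with a quark (parton 1), an antiquark (parton 2) and $n-2$ gluons. We assume that both lepton chiralities couple to the left-handed quark, as they do in the Standard Model.

**Lemma 6.** *In this channel, $\mathcal M^{(n,0)}\geq c\,y_{\min}^{n-1}$ on $\Phi$ for some $c>0$.*

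*Proof.* The Born matrix element is a sum of non-negative terms, so we may keep only some of them. Give every gluon the colour of the diagonal generator $T^3$, and give the quark line colour 1. Diagrams with gluon self-interactions then vanish, and the amplitude is proportional to the abelian one. For a negative-helicity quark and positive-helicity gluons it is the known MHV amplitude [23],

$$A\propto\frac{\langle1\ell\rangle^2}{\langle12\rangle\langle\ell\bar\ell\rangle}\prod_{i=3}^n\frac{\langle12\rangle}{\langle1i\rangle\langle i2\rangle}.$$

The leg $\ell$ is the beam $p_a$ or the beam $p_b$, according to the lepton chirality. Keeping both chiralities and using $y_{ij}\leq1$,

$$\mathcal M^{(n,0)}\geq c\,\big[(2p_1\cdot p_a)^2+(2p_1\cdot p_b)^2\big]\,y_{12}^{n-3}.$$

Since $2p_1\cdot(p_a+p_b)=\sum_jy_{1j}\geq y_{12}$, the bracket is at least $y_{12}^2/2$. ∎

With exact data, Theorem 5 at $L=0$ therefore bounds the relative error of the Born approximation by $Ce^{-\gamma m}y_{\min}^{-K-n}$. This includes points at which several partons are unresolved at once.

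### 3.2 Virtual approximations at NLO and beyond

**Corollary 7.** *Consider the channel of Lemma 6 at any multiplicity and loop order. Let $0<\delta<1/2$, $0<y_{\rm cut}<1$ and $\Lambda=\log(1/(\delta y_{\rm cut}))$. For some $m=O(\Lambda)$, and training values correct to $O(\Lambda)$ decimal places,*

$$\left|\frac{\hat f(p)}{\mathcal M^{(n,0)}(p)}-\frac{\mathcal M^{(n,L)}(p)}{\mathcal M^{(n,0)}(p)}\right|\leq\delta\qquad\text{for all }p\in X\text{ with }y_{\min}\geq y_{\rm cut}.\tag{3.2}$$

*The wide ensemble has size and training set $O(\Lambda^{3n-7})$. The deep ensemble has size $O(\Lambda^2)$ and a training set of bounded size.*

*Proof.* By (3.1) and Lemma 6, the left side is at most $c^{-1}(Ce^{-\gamma m}+2N\eta)\,y_{\rm cut}^{-K-n}$. Choose $m$ and $\eta$ so that each of the two terms is at most $\delta/2$. This requires $m=O(\Lambda)$ and $\log(1/\eta)=O(\Lambda)$. ∎

The same proof applies to any channel whose Born matrix element is bounded below by a power of $y_{\min}$.

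The bound is pointwise, so it controls all distributions together. For any bounded weight $O$ supported on the cut region, and with $X$ containing that region,

$$\left|\int d\Phi\;O\,(\hat f-f)\right|\leq\delta\int d\Phi\;|O|\,\mathcal M^{(n,0)}.\tag{3.3}$$

In particular, the error in every bin of every histogram is at most $\delta$ times the Born content of that bin. The same holds for Monte Carlo sums.

The saving in [1] is essentially the ratio of the number of events to the number of training points. A simulation with statistical error $\delta$ uses of order $\delta^{-2}$ events. At fixed cut and matching accuracy, Corollary 7 makes this ratio grow at least as $\delta^{-2}/\Lambda^{3n-7}$ for the wide ensemble, and as $\delta^{-2}$ for the deep one. Table 1 summarises the comparison.

| Method | Training points | Size | Nature of the result |
|---|---|---|---|
| FKS ensemble [1] | $10^5$ for a few percent | fixed | tests, $n\leq5$, $L\leq1$ |
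| Networks of [8] | power of $1/\delta$ | power of $1/\delta$ | fits to mean errors |
| Wide ensemble | $O(\Lambda^{3n-7})$ | $O(\Lambda^{3n-7})$ | worst-case bound, all $n$ and $L$ |
| Deep ensemble | $O(1)$ | $O(\Lambda^2)$ | worst-case bound, all $n$ and $L$ |

*Table 1: Resources needed for accuracy $\delta$. The constants in the last two rows depend on $n$ and $L$.*

Corollary 7 also holds for networks with the hyperbolic tangent units of [1], with size counted as the number of non-zero weights. This follows from a standard finite-difference argument [24]. Uniformly on compact sets,

$$e^v=\lim_{h\to\infty}\tfrac12e^{2h}\big[1+\tanh(\tfrac v2-h)\big],\qquad v=\lim_{h\to0}\frac{\tanh hv}{h},$$

$$v^2=\lim_{h\to0}\frac{\tanh(1+hv)-2\tanh1+\tanh(1-hv)}{h^2\tanh''(1)}.$$

A feature (2.7) is a derivative of $\exp(a\cdot p+a'\cdot t)$, of order at most $2K$, with respect to $a$ and $a'$. It is therefore a limit of combinations of at most $4^K$ exponentials, and the wide network becomes a tanh network with one hidden layer. In the deep network we use $4vw=(v+w)^2-(v-w)^2$ and replace each operation by boundedly many tanh units, allowing skip connections. The cut region is compact, so in both cases the additional error can be made arbitrarily small. The size grows by a constant factor, although the weights may be large.

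### 3.3 Optimality for generic methods

The wide ensemble makes little use of the particular amplitude, and its exponent is the best possible for methods of this kind. Let $\mathcal B$ be the set of targets $f+g$, where $g$ is a real polynomial in the invariants with $|g|\leq1$ for all complex $|y_{ij}|\leq2$. Put $d=3n-7$. The lower bound below adapts the classical argument for widths of analytic classes [25].

**Proposition 8.** *Given a budget of $N\geq1$ exact values, the wide ensemble achieves $\|\hat f-(f+g)\|\leq Ce^{-\gamma N^{1/d}}$ for all targets in $\mathcal B$. Conversely, there are $y_0,C'>0$ with the following property. Every deterministic method using $N$ values, even adaptively chosen ones, has error at least $e^{-C'N^{1/d}}$ for some target in $\mathcal B$, at some point with $y_{\min}\geq y_0$.*

*Proof.* By Cauchy's inequality, the coefficient of $y^\kappa$ in $g$ is at most $2^{-\sum\kappa_{ij}}$ in modulus. Truncating $g$ at degree $m/q$ in each variable gives an element of $V$, with error $O(2^{-m/q})$ on $\Phi$. The proof of Theorem 5(a) then gives the first claim, with $m$ proportional to $N^{1/d}$.

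Phase space has dimension $3n-4$, and the invariants determine the final-state momenta up to a rotation or reflection. So near a generic point, some $d$ of the invariants vary independently over a cube, with $y_{\min}\geq y_0$ throughout.

Run the method on $f$, and let $D=\lfloor N^{1/d}\rfloor$. Since $(D+1)^d>N$, some non-zero real polynomial $g$ in these $d$ invariants, of degree at most $D$ in each, vanishes at all the sampled points. Normalise its maximum modulus on the cube to one. Bernstein's growth inequality, applied in each variable, gives $|g|\leq R^{dD}$ for complex $|y_{ij}|\leq2$, where $R>1$ depends only on the cube.

The two targets $f\pm R^{-dD}g$ lie in $\mathcal B$ and produce the same data. For one of them the error is at least $R^{-dD}$. ∎

This is a statement about the class $\mathcal B$, not about a single amplitude. The deep ensemble escapes it by using the graph polynomials.

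## 4 Conclusions

We have shown that the sector-ensemble strategy of [1] can be given a worst-case guarantee for $e^+e^-\to n$ jets at every multiplicity and loop order. With sectors and features adapted to the Feynman integrals, the cost grows as a power of $\log(1/(\delta y_{\rm cut}))$, in place of the observed power of $1/\delta$. For the deep ensemble the size bound is quadratic in this logarithm, whatever the number of kinematic variables.

The improvement concerns guarantees and asymptotic scaling. We have not estimated the constants, and we expect them and the number of sectors to grow quickly with $n$ and $L$. We therefore make no claim that the construction is faster than existing networks at percent accuracy. Lemma 3 controls errors in the data, but we have not analysed rounding errors inside the networks. At one loop the integrals are known, and an ansatz built from them can recover an amplitude exactly from finitely many values [26]. Our construction needs no such knowledge, which is why it extends to all orders.

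Two extensions remain open. One is to remove the logarithmic dependence on the cut, which would require using the cancellation of power singularities between diagrams. The other is to treat hadronic initial states and massive quarks. There the second Symanzik polynomial changes sign, and the bounds on $w_a$ in Section 2.1 no longer hold.

## Appendix A: Parametric representation

We prove Lemma 1. As usual, regulated integrals are defined by analytic continuation in their exponents, and scaleless integrals vanish.

**Positivity.** At fixed $s_{\rm com}$, the lepton tensor and the vector boson propagators contribute polynomials in $p$. Gluon polarisation sums with reference vector $p_a+p_b$ have the denominators $\sum_jy_{ij}$. A parton propagator outside all loops has the denominator $y_I=\sum_{i<j\in I}y_{ij}$, for some set $I$ of outgoing partons.

Now consider a one-particle irreducible part of a diagram, and set one of its Feynman parameters to one. The standard formula for tensor integrals [27] expresses it as a finite sum of integrals of $x^\nu\,\mathcal U^{-\lambda_1}(\mathcal F-i0)^{-\lambda_2}$. Each is multiplied by a polynomial in $p$ and by a meromorphic function of the regulators. All exponents are integers at $\epsilon=0$.

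The polynomial $\mathcal U$ has positive coefficients. The polynomial $-\mathcal F$ is a sum over spanning two-forests of a monomial in $x$ times the square of the momentum flowing between the two trees. One of the trees does not contain the leg that leads to the electroweak current. The momentum is therefore a sum of outgoing momenta, and its square is some $y_I$. Hence $-\mathcal F$ has non-negative coefficients as a polynomial in $x$ and $y$. The $-i0$ prescription contributes only the phase $e^{i\pi\lambda_2}$.

Multiply all parts of a diagram and of a conjugate diagram, and put $x=e^u$. Apart from the prefactors just described, we obtain integrals

$$\mathcal I(\nu,\lambda)=\int_{\mathbb R^r}du\;e^{\nu\cdot u}\prod_aG_a^{-\lambda_a},\qquad G_a=\sum_kg_{ak}(y)\,e^{k\cdot u},$$

where the $g_{ak}$ are non-zero polynomials with non-negative coefficients.

**Removal of divergences.** We follow [11, 12]. The Newton polytopes of the $G_a$ in $x$ are the same for all positive $y$. Let $\Delta$ be their Minkowski sum. If $\Delta$ is not of full dimension, the integral is scaleless. Otherwise, for each primitive outer facet normal $\omega$ of $\Delta$, define

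$$\mu_a(\omega)=\max_k\omega\cdot k,\qquad\chi_\omega=\sum_a\lambda_a\mu_a(\omega)-\omega\cdot\nu.$$

For real exponents, the function $T(u,0)$ is linear on each cone of the normal fan of $\Delta$, and equals $-\chi_\omega$ at $u=\omega$. If all $\chi_\omega>0$, it follows that $T(u,0)\leq-c_1|u|$. Since $T$ is Lipschitz, (2.3) holds and the integral converges. This region of exponents is open and non-empty. It contains any point with all $\lambda_a>0$ and with $\nu$ interior to the $\lambda$-weighted sum of the polytopes.

In this region the integral of the derivative along $\omega$ vanishes, which gives

$$\chi_\omega\,\mathcal I(\nu,\lambda)=\sum_{a,k}\lambda_a\big(\mu_a(\omega)-\omega\cdot k\big)\,g_{ak}(y)\;\mathcal I(\nu+k,\lambda+\mathbf e_a),$$

where $\mathbf e_a$ is a unit vector. In each term on the right, every $\chi_{\omega'}$ has increased by $\mu_a(\omega')-\omega'\cdot k\geq0$. In each non-zero term, $\chi_\omega$ has increased by at least one. After finitely many such steps, all integrals have every $\chi_\omega>0$ near the physical exponents. Their coefficients are rational in $(\nu,\lambda)$ and polynomial in $y$.

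**Expansion.** The remaining integrals are analytic at the physical exponents. Their derivatives insert powers of $u$ and of $\log G_a$, so they have the form (2.2). Each Laurent coefficient involves finitely many derivatives. This is also true if auxiliary analytic regulators are expanded before $\epsilon$. The integrals (2.2) and the target are real, so we may replace the $P_i$ by their real parts. ∎

Renormalisation adds lower-loop terms of the same form. The class is also closed under colour insertions and multiplication by polynomials in $t$. It therefore contains the one- and two-loop finite remainders defined by Catani's subtraction [28].

## Appendix B: Integration over cones

Say that a function of $z$ has type $(H,q,B,D)$ if, almost everywhere on each chamber of the set $H$ of rational linear hyperplanes, it equals a combination of terms $z^je^{\beta\cdot z/q}$. Here $\beta$ is integral, $|\beta|\leq B$ and $|j|\leq D$. The combination may be zero on some chambers.

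**Lemma 9.** *Write $z=(z',v)$. Let $g$ have type $(H,q,B,D)$ and be integrable in $v$ for almost every $z'$. Then $\int dv\,g$ has type $(H',q',cB,D+1)$, where $H'$, $q'$ and $c$ depend only on $H$ and $q$.*

*Proof.* Write the hyperplanes that involve $v$ as $v=h_i(z')$, with $h_i$ rational and linear. Let $H'$ consist of the other hyperplanes of $H$, together with those given by $h_i=h_k$. On a chamber of $H'$ the order of the $h_i$ is fixed. They divide the $v$ axis into intervals, each lying in a fixed chamber of $H$.

On each interval we integrate term by term. For $a\neq0$, the function $v^ke^{av}$ has a primitive equal to $e^{av}$ times a polynomial of degree $k$. For $a=0$ we use $v^{k+1}/(k+1)$. A sum of such functions with real exponents is integrable on a half-line only if, after collecting like terms, all surviving terms decay. Infinite endpoints therefore contribute nothing.

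At a finite endpoint we substitute $v=h_i(z')$. This multiplies $q$ by a common denominator of the $h_i$, and applies a fixed linear map to $\beta$. ∎

In Proposition 2 the full $u$ integral converges absolutely. Fubini's theorem then supplies the integrability needed at each step.

## Appendix C: Recurrence and evaluation

We prove Proposition 2(iii). We first show that $J(\tau,t)$ obeys a linear differential equation in $\tau$, and then solve the resulting recurrence without dividing by any function of the kinematics.

**Differential equation.** Let $\mathcal R$ be the ring generated over $\mathbb R$ by $\tau$, the $t_{ij}$ and all rational powers of the $y_{ij}$. Call $F(\tau,t)$ *D-finite* if a non-zero operator in $\mathcal R[\partial_\tau]$ annihilates it for almost every $t$. Products of non-zero operators are non-zero, and any two non-zero operators have a non-zero common left multiple. Hence sums of D-finite functions are D-finite. Also, for an operator $\mathcal D\neq0$, the function $\mathcal DF$ is D-finite if and only if $F$ is.

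Let $\mathcal C$ be a rational polyhedral cone. Suppose that each $w_a$ is a finite positive combination of exponentials $e^{\kappa\cdot z}$, with $\kappa$ rational and $\kappa\cdot z\leq0$ on $\mathcal C$, and that $c_-\leq w_a\leq b$ there. Call a function *admissible* if it is a finite combination of terms

$$\tau^iz^je^{\beta\cdot z}\prod_aW_a^{-\lambda_a}(\log W_a)^{l_a},\qquad\beta\text{ rational},\quad\beta\cdot z\leq-c_1|u|+c_2|t|\ \text{ on }\mathcal C.$$

Each $g_\sigma$ is admissible on $\mathcal C_\sigma$. Admissibility is preserved by $\partial_\tau$, by $\partial_u$ and by multiplication by $u$. It is also preserved by restriction to a facet of $\mathcal C$ whose equation involves $u$, where one component of $u$ becomes a rational linear function of the other variables.

**Lemma 10.** *If $g$ is admissible, then $F=\int_{\mathcal C(t)}du\,g$ is D-finite.*

*Proof.* We use induction on $r$. We may assume that $\mathcal C$ has non-empty interior, since otherwise $F=0$ almost everywhere.

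Consider the derivatives $\partial_\tau^i\partial_u^\alpha g$ with $i+|\alpha|\leq D$. There are $\binom{D+r+1}{r+1}$ of them. Put them over the common denominator $\prod_aW_a^{D+\lambda_*}$, where $\lambda_*$ bounds all the $|\lambda_a|$ in $g$. The numerators are $\mathcal R$-linear combinations of

$$u^j\,e^{\kappa\cdot u/q}\prod_a(\log W_a)^{l_a},$$

with $q$ fixed, $j$ and $l_a$ bounded, and $\kappa$ integral with $|\kappa|=O(D)$. There are only $O(D^r)$ such functions. For large $D$ the derivatives are therefore linearly dependent over $\mathcal R$:

$$\sum_\alpha\mathcal D_\alpha\,\partial_u^\alpha g=0,\qquad\mathcal D_\alpha\in\mathcal R[\partial_\tau]\ \text{ not all zero}.\tag{C.1}$$

For $r=0$ this proves the lemma.

For $r>0$, choose $\alpha$ of least total degree with $\mathcal D_\alpha\neq0$. Multiply (C.1) by $u^\alpha$, integrate over $\mathcal C(t)$, and move all $u$ derivatives off $g$ by parts. Admissible functions decay exponentially in $u$, so there are no terms at infinity. For every other $\alpha'$ with $\mathcal D_{\alpha'}\neq0$ we have $\partial_u^{\alpha'}u^\alpha=0$. The only bulk term left is $(-1)^{|\alpha|}\alpha!\,\mathcal D_\alpha F$.

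For almost every $t$, the facets of $\mathcal C(t)$ are slices of those facets of $\mathcal C$ whose equations involve $u$. Each boundary term is thus an operator applied to an admissible integral in $r-1$ variables, and is D-finite by induction. So $\mathcal D_\alpha F$ is D-finite, and hence so is $F$. ∎

**Recurrence.** By Lemma 10, $J(\tau,t)$ is D-finite. Enlarge $q$ and $B$ by a common factor, so that its differential equation involves only integer powers of $Y_{ij}=y_{ij}^{1/q}$. Write $\xi=(t,Y)$. Comparing powers of $\tau$ and clearing negative powers of $Y$ gives

$$\sum_{i=0}^{i_0}R_i(k;\xi)\,a_{k-i}=0\qquad(k\geq k_0),\tag{C.2}$$

where the $R_i$ are polynomials and $R_0\neq0$. Indeed, $R_0$ comes from the terms $\tau^i\partial_\tau^j$ with the largest value of $j-i$. These contribute linearly independent falling factorials in $k$, so they cannot cancel. After increasing $k_0$, we may assume that $R_0(k;\cdot)$ is a non-zero polynomial for each integer $k\geq k_0$.

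**Evaluation.** The coefficient $R_0$ may vanish at physical points, so we cannot simply divide by it. Fix a chamber and let $\Pi=\prod Y_{ij}^B$. By Proposition 2(i), $A_k=\Pi^{k+1}a_k$ is a polynomial in $\xi$ of degree $O(k+1)$. The functions $t^jY^\kappa$ are linearly independent on any open set. Therefore (C.2) gives an identity of polynomials in independent variables $\xi$:

$$R_0(k;\xi)\,A_k(\xi)=-\sum_{i=1}^{i_0}R_i(k;\xi)\,\Pi^i\,A_{k-i}(\xi).\tag{C.3}$$

Following Strassen [21], fix a point $\xi_0$ outside the countably many hypersurfaces $R_0(k;\cdot)=0$, $k\geq k_0$. Given an input $\xi$, restrict (C.3) to the line $\xi_0+x(\xi-\xi_0)$. Represent each $A_k$ by its $O(k+1)$ coefficients in $x$. The finitely many initial polynomials cost $O(1)$ operations.

The factors $R_i\Pi^i$ have bounded degree in $x$, so the right side of (C.3) costs $O(k)$ operations. The coefficients of $A_k$ then follow in increasing order of the power of $x$, at $O(1)$ operations each. The only division is by the non-zero number $R_0(k;\xi_0)$. This number does not depend on the input, so its inverse is a fixed weight of the network.

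Summing the coefficients gives $A_k(\xi)$, and finally

$$J_{[m]}=\sum_{k\leq m}A_k(\xi)\,\Pi^{-k-1}.$$

The inputs $Y_{ij}$ and $\Pi^{-1}$ are exponentials of linear forms in $t$. The total number of additions and multiplications is $\sum_{k\leq m}O(k+1)=O(m^2)$. ∎
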